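\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{natbib}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\lt}{lt}
\newcommand{\mixborda}{\textsc{Mixed Borda Branching}\xspace}
\newcommand{\randwalk}{\textsc{Random Walk Rule}\xspace}

\title{Computing Fractional Delegations One Voter at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In liquid democracy with ranked delegations, \mixborda splits each voter's
weight among the casting voters according to a uniformly random min-cost
branching of the delegation graph. Utke and Schmidt-Kraepelin proved that
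this rule is computable in polynomial time. Their proof combines Fulkerson's
primal-dual algorithm, the matrix tree theorem, and the Markov chain tree
theorem.

We give a one-page proof that assumes none of these results. Starting from
the situation in which everybody casts a vote, we let the voters switch to
delegating one at a time. Two elementary identities describe a switch, and
applying them to pairs of integers yields an exact algorithm with $O(n^3)$
arithmetic operations for arbitrary costs. The same identities show that the
rule equals the \randwalk and is copy-robust.
\end{abstract}

\section{Introduction}

Liquid democracy lets each voter either \emph{cast} a vote or \emph{delegate}
it to somebody else, who may pass it on. Since delegations can run in a
circle, voters may be asked to rank several acceptable delegates
\citep{BDG22}. A \emph{delegation rule} then decides where each vote ends up.
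Suppose, for example, that $v_1$ and $v_2$ rank each other first, and that
their second choices are the casting voters $s_1$ and $s_2$, respectively.
The sum of the ranks used is smallest if both votes go to $s_1$ or both go to
$s_2$, and nothing distinguishes these two outcomes.

\citet{US23} resolve such ties by averaging over all cheapest solutions. They
call the resulting rule \mixborda and show that it is anonymous, copy-robust,
and confluent, which no rule can be without splitting votes. The average may
have exponentially many terms. Their main result (Theorem~5 in their paper)
is that it can nevertheless be computed in polynomial time. The proof obtains
a laminar family of node sets from the algorithm of \citet{Ful74}, and
characterizes min-cost branchings and in-trees by linear programming duality.
It then counts in-trees at every level of the family with the matrix tree
theorem, and treats the top level with the Markov chain tree theorem
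\citep{LR86}.

\paragraph{Our Contribution}
We prove the same result with a different and much shorter algorithm.
\begin{itemize}
\item We compute the whole assignment exactly, for arbitrary costs, with
$O(n^3)$ operations on integers of polynomial length
(Section~\ref{sec:computation}). The algorithm is a single loop over the
voters, in any order. The proof uses no duality, contractions, or
determinants. Its only outside ingredient is the Markov property of a random
walk.
\item The argument also gives the equivalence with the \randwalk
(Section~\ref{sec:equivalence}) and short proofs of the three axioms
(Section~\ref{sec:axioms}). Neither section is needed for the main result.
\end{itemize}

\paragraph{Related Work}
\emph{Liquid democracy and semi-supervised learning.}
The model is due to \citet{BDG22}, and its fractional version to
\citet{US23}. The \randwalk appears in \citet{Bri18}, where it is attributed
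to Vincent Conitzer. \citet{FDH21} study the same assignment in
semi-supervised learning as the \emph{directed power watershed}, and identify
it as a limit of absorbing probabilities.

\emph{Branchings and tree formulas.}
Lemma~\ref{lem:switch}(iii) below is the classical \emph{harmonic tree
formula}. We take both the formula and the idea of an induction on the number
of non-roots from \citet[Chapter~6, \S3]{FW84}. Other proofs, and the edge
deletion behind part~(i), can be found in \citet[Section~2]{PT18}.
\citet{BM97} count min-cost spanning trees through their generating function,
and \citet{HI18} count min-cost arborescences in $O(n^\omega)$ time.

\emph{State reduction.}
Our loop is a relative of the subtraction-free elimination of \citet{GTH85}
and \citet{She85}, which \citet{Son99} connects to tree formulas. Its exact
division follows \citet{Bar68}. \citet{SS16} carry asymptotic expansions
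through state reduction. Closest to our work, \citet{BKMS15} and
\citet{FGK16} compute the total weight of arborescences without subtraction,
and note that this yields the optimal cost over the tropical semifield.

Their algorithms, if run on leading terms, would also count min-cost
arborescences. Any such counter gives a polynomial algorithm for our problem:
after adding the edge $(s,v)$ to a sink $s$ and merging the other sinks, the
arborescences correspond to the branchings in which $v$ does \emph{not} lead
to $s$. This route needs one count per pair $(v,s)$, and it rests on a
star--mesh identity for tree weights, which \citet{BKMS15} prove in a separate
section from Cayley's tree enumerator. We avoid that identity by changing the
set of roots instead of the graph. Our ingredients are thus known, and our
contribution is the arrangement: the two identities that prove the tree
formula already are the algorithm, and every intermediate number has a
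combinatorial meaning that bounds its size.

\section{Preliminaries}

Let $G=(V,E)$ be a digraph with $n$ nodes, no parallel edges, and positive
edge weights $w$. Let $S$ be its set of sinks, and assume that every node has
a path to $S$. A \emph{root set} is a set $R$ with $S\subseteq R\subseteq V$.
We abbreviate $R\cup\{v\}$ by $R+v$.

\medskip\noindent\textbf{Branchings.}
An \emph{$R$-branching} is an acyclic edge set in which each node outside $R$
has exactly one outgoing edge and the nodes of $R$ have none. Following these
edges, each node $u$ \emph{leads to} a unique node of $R$ (to itself if
$u\in R$). The weight of a branching is the product of its edge weights. Let
$Z^R$ be the total weight of all $R$-branchings, and $Z^R_{u,r}$ the total
weight of those in which $u$ leads to $r$. Then $\sum_{r\in R}Z^R_{u,r}=Z^R$
for every $u$. Moreover $Z^R>0$, since the first edges of shortest paths to
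$R$ form an $R$-branching.

\medskip\noindent\textbf{Random walks.}
The \emph{random walk} on $G$ moves from a non-sink $v$ along the edge $(v,x)$
with probability $w(v,x)/d(v)$, where $d(v)=\sum_{(v,x)\in E}w(v,x)$. It stops
at a sink, which it reaches almost surely. Let $p^R_{u,r}$ be the probability
that $r$ is the first node of $R$ on the walk started at $u$, counting $u$
itself. Then $\sum_{r\in R}p^R_{u,r}=1$.

\medskip\noindent\textbf{Leading terms.}
Let $f$ be a polynomial in $\eps$ with nonnegative coefficients. Its
\emph{leading term} is $\lt(f)=(k,a)$ if $a\eps^k$ is its nonzero term of
\emph{lowest} degree, and $\lt(0)=(\infty,0)$. Define
\begin{gather*}
(k,a)+(l,b)=\begin{cases}(k,a)&\text{if }k<l,\\ (l,b)&\text{if }k>l,\\
(k,a+b)&\text{if }k=l,\end{cases}\\
(k,a)\cdot(l,b)=(k+l,\,ab),\qquad (k,a)/(l,b)=(k-l,\,a/b).
\end{gather*}
Nonnegative coefficients cannot cancel, so $\lt$ preserves sums and products.
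It therefore also preserves a quotient $f/g$ with $g\neq0$ whenever the
quotient is again such a polynomial.

\section{Liquid Democracy with Fractional Delegations}

A \emph{delegation graph} is a digraph $G$ as above with costs
$c\colon E\to\mathbb{N}$, where a lower cost marks a better delegate. The
sinks $S$ are the \emph{casting} voters and $N=V\setminus S$ are the
\emph{delegating} voters. A delegation rule returns a matrix
$A\in[0,1]^{N\times S}$, in which $A_{v,s}$ is the share of $v$'s vote that
goes to $s$. We use the weights $w(e)=\eps^{c(e)}$ with $\eps\in(0,1]$. A
branching $B$ then has weight $\eps^{c(B)}$, where $c(B)=\sum_{e\in B}c(e)$.

\medskip\noindent\textbf{\mixborda.}
Let $\B^*$ be the set of $S$-branchings of minimum cost, and let $\B^*_{v,s}$
consist of those in which $v$ leads to $s$. The rule returns
$A_{v,s}=|\B^*_{v,s}|/|\B^*|$.

\medskip\noindent\textbf{\randwalk.}
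This rule returns the limits $A_{v,s}=\lim_{\eps\to0}p^S_{v,s}$ of the
absorbing probabilities.

\section{Computation of \mixborda}\label{sec:computation}

Think of $R$ as the set of voters who currently cast their vote. The following
lemma describes what happens when one of them, $v$, starts to delegate, so
that the root set shrinks from $R+v$ to $R$.

\begin{lemma}\label{lem:switch}
For all positive weights $w$, every root set $R$, and all $r\in R$ and
$u\in V$:
\begin{enumerate}
\item[(i)] $Z^R_{v,r}=\sum_{(v,x)\in E}w(v,x)\,Z^{R+v}_{x,r}$ \ for every
$v\notin R$.
\item[(ii)] $p^R_{u,r}=p^{R+v}_{u,r}+p^{R+v}_{u,v}\,p^R_{v,r}$ \ for every
$v\notin R$.
\item[(iii)] $p^R_{u,r}=Z^R_{u,r}/Z^R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take an $R$-branching in which $v$ leads to $r$, and delete the edge
$(v,x)$ leaving $v$. What remains is an $(R+v)$-branching in which $x$ leads
to $r$. Conversely, adding $(v,x)$ to such a branching closes no cycle,
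because $r\neq v$.

(ii) The walk first meets $R$ at $r$ if and only if it first meets $R+v$ at
$r$, or it first meets $R+v$ at $v$ and from there first meets $R$ at $r$.
Apply the Markov property at the first visit to $v$.

(iii) We use induction on $|V\setminus R|$. If $u\in R$, both sides are $1$
for $u=r$ and $0$ otherwise. This also settles the base case $R=V$. Now let
$u=v\notin R$. Conditioning on the first step and then using (ii) gives
\[
d(v)\,p^R_{v,r}=\sum_{(v,x)\in E}w(v,x)\,p^R_{x,r}
=\sum_{(v,x)\in E}w(v,x)\,p^{R+v}_{x,r}
+p^R_{v,r}\sum_{(v,x)\in E}w(v,x)\,p^{R+v}_{x,v}.
\]
By the induction hypothesis and (i), the first sum on the right equals
$Z^R_{v,r}/Z^{R+v}$. The last sum does not depend on $r$. Hence
$Z^R_{v,r}=\lambda\,p^R_{v,r}$ for a number $\lambda$ that does not depend on
$r$. Summing over $r\in R$ gives $\lambda=Z^R$.
\end{proof}

Substituting (iii) into (ii) and multiplying by $Z^R$, we obtain
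\begin{equation}\label{eq:update}
Z^R_{u,r}=\big(Z^{R+v}_{u,r}\,Z^R+Z^{R+v}_{u,v}\,Z^R_{v,r}\big)\big/Z^{R+v}.
\end{equation}
For $w(e)=\eps^{c(e)}$, both (i) and \eqref{eq:update} hold for all
$\eps\in(0,1]$, and are therefore identities between polynomials in $\eps$.
These polynomials may have exponentially many terms. However, neither identity
contains a subtraction, so we can evaluate both on leading terms alone. This
is Algorithm~\ref{alg:main}, in which all variables $y$ and $z$, with or
without subscripts, hold pairs.

\begin{algorithm}[h]
\caption{\mixborda, one voter at a time}\label{alg:main}
\begin{algorithmic}[1]
\State $R\gets V$; \ $z\gets(0,1)$; \ for $u,r\in V$, set $z_{u,r}\gets(0,1)$
if $u=r$ and $z_{u,r}\gets(\infty,0)$ otherwise
\For{$v\in N$, in any order}
  \State $R\gets R\setminus\{v\}$
  \State $y_r\gets\sum_{(v,x)\in E}(c(v,x),1)\cdot z_{x,r}$ \ for all $r\in R$
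  \State $y\gets\sum_{r\in R}y_r$
  \State $z_{u,r}\gets(z_{u,r}\cdot y+z_{u,v}\cdot y_r)/z$ \ for all $u\in V$,
  $r\in R$
  \State $z\gets y$
\EndFor
\State \Return $A$, where for $z_{v,s}=(k,a)$ and $z=(l,b)$ we set
$A_{v,s}=a/b$ if $k=l$, and $A_{v,s}=0$ otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every delegation graph with $n$ voters and costs at most $C$,
Algorithm~\ref{alg:main} returns the assignment of \mixborda. It performs
$O(n^3)$ arithmetic operations and comparisons, on integers with
$O(n\log n+\log C)$ bits.
\end{theorem}

\begin{proof}
We claim that, before and after each iteration,
\[
z=\lt(Z^R)\qquad\text{and}\qquad z_{u,r}=\lt(Z^R_{u,r})
\quad\text{for all }u\in V,\ r\in R.
\]
This holds initially, as the only $V$-branching is the empty set. Consider an
iteration that passes from $R+v$ to $R$. By Lemma~\ref{lem:switch}(i), line~4
sets $y_r=\lt(Z^R_{v,r})$, so line~5 sets $y=\lt(Z^R)$. By \eqref{eq:update},
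line~6 sets $z_{u,r}=\lt(Z^R_{u,r})$; it does not overwrite $z_{u,v}$, since
$v\notin R$. Line~7 then restores the claim.

At the end $R=S$, so $z=(c^*,|\B^*|)$, where $c^*$ is the minimum cost of an
$S$-branching. If $\B^*_{v,s}\neq\emptyset$, then
$z_{v,s}=(c^*,|\B^*_{v,s}|)$. Otherwise the first component of $z_{v,s}$
exceeds $c^*$. In both cases the algorithm returns $|\B^*_{v,s}|/|\B^*|$.

There are at most $n$ iterations with $O(n^2)$ operations each. Every pair
that occurs is the leading term of the weight of a set of branchings with a
common root set, or of a product of two such weights. (The numerator in line~6
is $\lt(Z^{R+v}Z^R_{u,r})$.) For each root set there are at most $n^n$
branchings, each of cost at most $nC$. So all finite first components are
integers in $[0,2nC]$, and all second components are integers in $[0,n^{2n}]$.
\end{proof}

Costs are only added, subtracted, and compared, so the algorithm is strongly
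polynomial.

\paragraph{Example.}
Take the instance from the introduction, with costs $1$ and $2$ for first and
second choices. After $v_1$ is processed, we have
$z=z_{v_1,v_2}=z_{s_2,s_2}=(1,1)$ and $z_{v_1,s_1}=(2,1)$. Processing $v_2$
gives $y_{s_1}=y_{s_2}=(3,1)$ and $y=(3,2)$. The entry $z_{v_1,s_1}$ becomes
$\big((5,2)+(4,1)\big)/(1,1)=(3,1)$, and hence $A_{v_1,s_1}=1/2$.

\section{Equivalence of \mixborda and \randwalk}\label{sec:equivalence}

The following is Theorem~6 of \citet{US23}; see also \citet{FDH21}. The limit
argument is theirs, with Lemma~\ref{lem:switch} in place of the Markov chain
tree theorem.

\begin{corollary}\label{cor:equivalence}
\mixborda and the \randwalk return the same assignment.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:switch}(iii), $p^S_{v,s}=Z^S_{v,s}/Z^S$. After division by
$\eps^{c^*}$, the numerator tends to $|\B^*_{v,s}|$ and the denominator to
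$|\B^*|$ as $\eps\to0$.
\end{proof}

\paragraph{Extension of Algorithm~\ref{alg:main}.}
Suppose that the weights are positive functions of $\eps$ with
$w(e)\sim q_e\,\eps^{c(e)}$ as $\eps\to0$, for real numbers $c(e)$ and
$q_e>0$. Read $\lt(f)=(k,a)$ as $f\sim a\eps^k$. The rules for sums, products,
and quotients remain valid, and Lemma~\ref{lem:switch} holds for any positive
weights. So with $(c(v,x),q_{(v,x)})$ in line~4, the algorithm computes
$\lim_{\eps\to0}p^S_{v,s}$ with $O(n^3)$ operations on real numbers. This
covers the parametric Markov chains in Section~6 of \citet{US23}, as well as
the directed power watershed with real costs.

\section{Axiomatic Analysis}\label{sec:axioms}

We recall the three axioms of \citet{US23} and reprove their Theorems~7--9.
The \emph{voting weight} of a casting voter $s$ is
$\pi_s(A)=1+\sum_{u\in N}A_{u,s}$.

\medskip\noindent\textbf{Anonymity:}
Renaming the voters permutes the entries of $A$ accordingly.

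\medskip\noindent\textbf{Copy-robustness:}
Let $v\in N$ and $S_v=\{s\in S\mid A_{v,s}>0\}$, and let $\hat A$ be the
assignment after the edges leaving $v$ are deleted. Then
$\sum_{s\in S_v}\pi_s(A)=\pi_v(\hat A)+\sum_{s\in S_v}\pi_s(\hat A)$.

\medskip\noindent\textbf{Confluence:}
For each $u\in N$ there is a random choice of a walk $W$ from $u$ to a sink
such that, for all $v\in N$ and $s\in S$,
\begin{equation}\label{eq:confluence}
\prob[s\in W]=A_{u,s}\qquad\text{and}\qquad
\prob[v\in W,\ s\in W]=\prob[v\in W]\cdot A_{v,s}.
\end{equation}

\begin{corollary}
\mixborda is anonymous, copy-robust, and confluent.
\end{corollary}

\begin{proof}
A renaming maps min-cost branchings bijectively to min-cost branchings, which
gives anonymity. For the other two axioms we use
Corollary~\ref{cor:equivalence}.

Letting $\eps\to0$ in Lemma~\ref{lem:switch}(ii) with $R=S$ gives
$A_{u,s}=\hat A_{u,s}+\hat A_{u,v}A_{v,s}$ for all $u\in N\setminus\{v\}$ and
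$s\in S$. Thus $\pi_s(A)=\pi_s(\hat A)$ for $s\in S\setminus S_v$. The voting
weights sum to $n$ in both instances, so copy-robustness follows.

For fixed $\eps$, the Markov property shows that the random walk from $u$
satisfies \eqref{eq:confluence} with $p^S$ in place of $A$. These equations
depend only on the node set of $W$, which has finitely many possible values.
Choose a sequence $\eps\to0$ along which the distribution of this set
converges. The limit distribution satisfies \eqref{eq:confluence}. Each set in
its support is the node set of some walk from $u$ to a sink, and we assign its
probability to one such walk.
\end{proof}

\section{Concluding Remarks}

\mixborda can be computed without finding the nested structure of the min-cost
branchings. It suffices to record, for each voter and each current root, the
least cost of a branching that connects them and the number of branchings
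attaining it. Our table has $n^2$ entries even when every voter names only a
few delegates. It would be interesting to know whether such sparse instances
can be solved exactly with nearly quadratically many operations.

\end{document}
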